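\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\ex{{\mathbb E}}
\def\pr{{\mathbb P}}
\def\e{\varepsilon}
\def\g{\gamma}
\def\cF{{\mathcal F}}
\def\cD{{\mathcal D}}
\def\cT{{\mathcal T}}
\def\cE{{\mathcal E}}
\def\Bi{{\rm Bi\,}}
\def\tod{\to_d}
\def\td{\tilde d}

\begin{document}

\title{Optimal estimation from a single duplication--divergence graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the estimation of the edge retention probability~$p$ in the duplication--divergence model, with or without random re-wiring. Only one unlabelled graph is observed, and the initial graph and the re-wiring rate are unknown. We construct an estimator, computable in polynomial time, that is asymptotically normal for all values of the parameters, with error of the order of the inverse square root of the number of edges. This order cannot be improved, even if the whole history of the graph is observed. The maximum likelihood estimator based on the whole history can be matched to first order if and only if $p \ge 1/e$ when there is no re-wiring, and if and only if $p \ge 1/2$ when there is.
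\end{abstract}

\noindent{\bf Keywords:} Duplication--divergence graph, parameter estimation, efficiency, central limit theorem, degree weighted distribution.

\medskip\noindent
{\bf MSC subject classification:} 05C80; 62F12, 60F05, 92C42

\section{Introduction}\label{intro}

Duplication--divergence (DD) graphs were proposed in \cite{BGD}, \cite{CLDG} and \cite{PSS} as models for gene and protein interaction networks. The graph grows from a finite seed, one vertex at a time. Each new vertex picks a parent uniformly at random, and inherits each of the parent's edges independently with probability~$p$. In the version with random re-wiring of \cite{PSS}, it also acquires about~$r$ edges, on average, to randomly chosen vertices.

The rigorous theory describes the graph when the parameters are given. For $r=0$, it is shown in \cite{HP} that the proportion of isolated vertices tends to~$1$ exactly when $pe^p \le 1$, and that the number of edges, divided by~$n^{2p}$, converges as the number~$n$ of vertices grows. The degree weighted distribution is linked in \cite{Jordan} to a birth--catastrophe process, which is positive recurrent for $p < e^{-1}$. Barbour and Lo \cite{BL} extend the analysis of the expected degree distribution to a wider class of models, including those with re-wiring, and obtain a log-normal approximation in the transient case. One of their motives is to supply distributions that can be compared with observed networks, in equilibrium or not. For a related model, in which a vertex may be linked to its parent, local limits and fluctuations of subgraph counts have recently been obtained in \cite{DMMT1} and \cite{DMMT2}; there, the edge count has Gaussian fluctuations only for $p \le 1/4$.

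To compare any of these results with data, one needs the value of~$p$. The data usually consist of a single present-day network, with no record of the order in which the vertices arrived, or of their parents. The likelihood is then a sum over all compatible histories. It is approximated by importance sampling in \cite{WBHS}, avoided by approximate Bayesian computation in \cite{Rat}, and replaced by a maximum over histories in \cite{LO}, in each case for some variant of the model. In \cite{STS}, graph statistics are matched to recursions for their means. We are not aware of a rate of convergence having been proved for any of these procedures. A basic difficulty is that the usual statistics never forget the early evolution of the graph, and the choice of seed is known to affect the fit substantially \cite{HBPS}. For instance, when $r=0$, solving $n^{2p} = \#\{\mbox{edges}\}$ for~$p$ leaves an error of order $1/\log n$. The situation is thus quite different from that for affine preferential attachment, where the final degree counts lead to asymptotically normal estimators \cite{GV}.

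This paper answers two questions. The first is how accurately~$p$ can be estimated from one unlabelled graph, with the seed and~$r$ unknown. We show that, for all values of the parameters, the order of the error is the same as for an observer who has watched the whole evolution. The second is whether that observer has any advantage at all, to first order. Here there is a phase transition, which for $r=0$ occurs exactly where the degree weighted process of \cite{Jordan} and \cite{BL} ceases to be positive recurrent. The history is informative below the threshold, and is not needed at or above it.

\subsection{Model and results}\label{model}

Fix $0<p<1$, $r \ge 0$ and a simple graph $G_{n_0}$ on $[n_0] := \{1,\ldots,n_0\}$ with at least one edge, where $n_0 > r$. For $b > n_0$, let the parent $\pi(b)$ be uniform on $[b-1]$, and let $U_{ab}$, $a<b$, be uniform on $[0,1]$, all independently. Writing $\sim$ for adjacency, we obtain $G_b$ from $G_{b-1}$ by joining the new vertex~$b$ to each $a<b$ such that
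\begin{equation}\label{rule}
 a \sim \pi(b),\ \ U_{ab} \le p, \qquad\mbox{or}\qquad a \not\sim \pi(b),\ \ a \ne \pi(b),\ \ U_{ab} \le r/(b-1).
\end{equation}
This is the model of \cite[Section~7.2]{BL} in which every copy is thinned ($q=0$ in their notation). Let $d_j(v)$ be the degree of~$v$ in~$G_j$, and let $E_j$ be the number of edges of~$G_j$. As shown in Section~\ref{edges}, $E_n$ is of exact order
\[
 \nu_n := \begin{cases} n^{2p}, & r=0 \mbox{ or } p>1/2;\\ n\log n, & r>0,\ p=1/2;\\ n, & r>0,\ p<1/2, \end{cases}
\]
where we take $\nu_1 := 1$.

The {\it history\/} up to time~$n$ consists of the labelled graph~$G_n$ and the parents $\pi(b)$, $b \le n$; it generates the $\sigma$-field~$\cF_n$. Call $(a,b)$ a {\it trial\/} if $a<b$, $b>n_0$ and $a \sim \pi(b)$, and a {\it success\/} if also $a \sim b$. If there are $M_n$ trials and $S_n$ successes up to time~$n$, the likelihood of the history is proportional, as a function of~$p$, to $p^{S_n}(1-p)^{M_n-S_n}$. It is maximized at
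\[
 p_n^* := S_n/M_n,
\]
which is our benchmark. A {\it snapshot statistic\/} is one computed from the isomorphism class of~$G_n$ alone, possibly with the help of independent coin tosses.

Our main result, Theorem~\ref{main}, is that there are snapshot statistics $\hat p_n$ and $\hat\sigma_n$, computable in polynomial time, such that, for all $p$ and~$r$ and for every seed,
\begin{equation}\label{res-1}
 (\hat p_n - p)/\hat\sigma_n \ \tod\ N(0,1) \qquad\mbox{and}\qquad \hat\sigma_n = O_P(\nu_n^{-1/2}).
\end{equation}
In particular, one graph yields asymptotically exact confidence intervals. The order $\nu_n^{-1/2}$ is best possible, even given the history. Moreover, define
\[
 p_o := e^{-1}\ \mbox{ if } r=0; \qquad p_o := 1/2\ \mbox{ if } r>0.
\]
Then, for $p \ge p_o$,
\begin{equation}\label{res-2}
 \hat p_n - p_n^* = o_P(\nu_n^{-1/2}) \qquad\mbox{and}\qquad \sqrt{E_n}\,(\hat p_n - p)\ \tod\ N\bigl(0,p^2(1-p)\bigr),
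\end{equation}
whereas, for $p<p_o$, no snapshot statistic has the first of these properties.

The threshold arises in Section~\ref{edges}: the ends of a typical edge have bounded degrees if $p<p_o$, and large degrees otherwise. For $p<p_o$, we show in Section~\ref{below} that the counts of two particular small subgraphs form an almost exactly binomial experiment. This uses the observation, on which the likelihood recursion of \cite{WBHS} is based, that only certain vertices can have been the last to arrive. For $p \ge p_o$, we show in Section~\ref{parents} how to read off the parents and ages of most of the relevant vertices; comparing neighbourhoods for this purpose is a familiar heuristic \cite{NK}. The main difficulty is then that selecting trials on the basis of the data introduces bias. It is removed in Section~\ref{above}, by combining a stopping line, as used for branching processes, with sample splitting in the spirit of \cite{Schick}. The pieces are assembled in Section~\ref{optimal}.

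Throughout, $c$ and $C$ denote positive constants that may depend on $p$, $r$ and the seed, and $n$ is assumed large. A ratio with zero denominator is given the value~$0$. We write
\[
 L := \log n \qquad\mbox{and}\qquad D := \exp(L^{1/3}).
\]

\section{Edges and the degree weighted distribution}\label{edges}

In this section, we locate the bulk of the edges. We frequently use the bounds
\begin{equation}\label{nu}
 rn \le C\nu_n \qquad\mbox{and}\qquad \nu_k \le C(k/n)^{2p}\nu_n, \quad k \le n.
\end{equation}
Let $F_j(s) := \sum_{v \le j} d_j(v)^s$ and $\phi(s) := ps+p^s$. Given~$\cF_j$, a vertex of degree~$d$ gains an edge at the next step with probability at most $(pd+r)/j$. If it is the parent, the degree of the new vertex is stochastically at most $B_d+R_j$, with $B_d \sim \Bi(d,p)$ and $R_j \sim \Bi(j,r/j)$ independent. Hence $\ex\{F_{j+1}(s)-F_j(s) \mid \cF_j\}$ is at most the average, over the degrees~$d$ of the vertices of~$G_j$, of
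\[
 (pd+r)\{(d+1)^s-d^s\} + \ex(B_d+R_j)^s .
\]
For $0<s\le1$, this is at most $\phi(s)d^s+2r$, by concavity. Iterating, we obtain, uniformly in such~$s$,
\begin{equation}\label{low}
 \ex F_n(s) \le C\Bigl\{ n^{\phi(s)} + r\sum_{j\le n}(n/j)^{\phi(s)} \Bigr\}.
\end{equation}
Taking $s=1$ shows that $\ex E_n \le C\nu_n$. For $1<s\le2$ and $\e>0$, the same expression is at most $(\phi(s)+\e)d^s + C_{s,\e}(d+r)$, so that
\begin{equation}\label{high}
 \ex F_n(s) \le C'_{s,\e} \sum_{j \le n} (n/j)^{\phi(s)+\e}\,\nu_j/j .
\end{equation}
In particular, $Q_n := F_n(2)$ satisfies $\ex Q_n \le n^{o(1)}\max\{\nu_n, n^{2p+p^2}\}$.

The first lemma identifies the scale of~$E_n$. For $r=0$, the convergence is in \cite{HP}; we also need the limit to be positive.

\begin{lemma}\label{edge-count}
$E_n/\nu_n$ converges in probability to a limit~$W$, with $0<W<\infty$ a.s. If $r>0$ and $p<1/2$, then $W=r/(1-2p)$.
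\end{lemma}

\begin{proof}
The increment $\Delta_j := E_{j+1}-E_j$ satisfies
\[
 \ex(\Delta_j \mid \cF_j) = \frac{2pE_j}{j} + r\Bigl(1-\frac1j-\frac{2E_j}{j^2}\Bigr); \qquad \ex(\Delta_j^2 \mid \cF_j) \le C\Bigl(\frac{Q_j}{j}+r\Bigr).
\]
Suppose that $r>0$ and $p\le1/2$. Then $E_{j+1} = (1+2p/j)E_j + r + \e_j + \xi_j$, where $\ex|\e_j| = O(j^{-1}\log j)$, and the $\xi_j$ are martingale differences with variances $O(j^{1/3})$. On solving the recursion, the terms added at step~$j$ are multiplied by $(n/j)^{2p}(1+O(1/j))$. Thus the $\e_j$ and $\xi_j$ contribute $o_P(\nu_n)$ to~$E_n$, and the lemma follows, with $W=r/(1-2p)$ if $p<1/2$ and $W=r$ if $p=1/2$.

In the other cases, $E_n/\prod_{j<n}(1+2p/j)$ is an $L^1$-bounded submartingale, and so converges a.s. By~(\ref{rule}), the graph contains the one built from the same random variables with $r=0$. It thus suffices to prove that $W>0$ when $r=0$, in which case $E_j \to\infty$ a.s., because $\pr[\Delta_j>0 \mid \cF_j] \ge p/j$. Setting $Z_j := \log(E_{j+1}/E_j)$ and $v_j := (p^2Q_j+2pE_j)/(jE_j^2)$, we have
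\begin{equation}\label{logs}
 \ex(Z_j^2 \mid \cF_j) \le v_j; \qquad 0 \le 2p/j - \ex(Z_j \mid \cF_j) \le v_j/2 .
\end{equation}
The degrees at the ends of an edge sum to at most $E_j+1$, so that $Q_j \le E_j(E_j+1)$ and $v_j \le (p^2+3/E_j)/j$. The strong law for martingales now gives $\liminf_n \log E_n/\log n \ge 2p-p^2/2$ a.s. Since $4p-p^2 > 2p+p^2$, the bound on $\ex Q_j$ then implies that $\sum_j v_j<\infty$ a.s. Returning to~(\ref{logs}), we conclude that $\log E_n - 2p\log n$ has a finite limit a.s.
\end{proof}

The next lemma is the source of the threshold~$p_o$.

\begin{lemma}\label{dichotomy}
{\rm (1)} If $p<p_o$, then $\ex F_n(s) = O(\nu_n)$ for some $s>1$.

{\rm (2)} If $p\ge p_o$, then $\ex\sum_v d_n(v) I[d_n(v) \le 3D] = o(\nu_n)$.
\end{lemma}

\begin{proof}
Note that $\phi(1)=2p$ and $\phi'(1)=p(1+\log p)$. If $p<p_o$, there is thus an $s>1$ such that $\phi(s)<2p$, when $r=0$, and such that $\phi(s)<1$, when $r>0$. Part~(1) follows from~(\ref{high}).

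For part~(2), suppose first that $p>e^{-1}$, and take $s := 1-1/\log D$. Then $dI[d\le3D] \le Cd^s$ and $\phi(s) \le 2p-c/\log D$. Hence the bound~(\ref{low}) is $O(n\log D)$ if $r>0$ and $p=1/2$, and is $O(n^{2p-c/\log D})$ otherwise. In either case, it is $o(\nu_n)$.

There remains the case $r=0$, $p=e^{-1}$, for which we use the tagged chain of \cite{BL}. Choose a vertex of~$G_n$ uniformly, and let $I_j$ be the indicator that~$j$ lies on its line of descent. The $I_j$, $n_0<j\le n$, are independent, with means~$1/j$. Let $Y_j$ be the degree in~$G_j$ of the youngest member of the line in~$[j]$. Put $f_j := p$ if $I_j=1$ and $f_j := 1+p/(j-1)$ if not, and let $\mu_j := \prod_{n_0<i\le j}f_i$. Conditional on the indicators, $Y_j$ has mean at most $n_0\mu_j$. Since $0$ is absorbing for~$Y$, the expectation in part~(2) is at most
\[
 n n_0\, \ex\min\{\mu_n,\,3D\min_j\mu_j\} \ =\ n n_0\,(\ex\mu_n)\, \widetilde\ex\min\{1,\,3D\min_j\mu_j/\mu_n\},
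\]
where $\widetilde\pr$ has density $\mu_n/\ex\mu_n$. Now $\ex f_j = 1+(2p-1)/j$, so that $n\ex\mu_n = O(\nu_n)$. Under~$\widetilde\pr$, the $I_j$ are independent, with means $p/(j+2p-1)$. Because $\log p=-1$, the bounded variables $\log f_j$ then have means $O(j^{-2})$ and variances asymptotic to~$p/j$. By the invariance principle, $(pL)^{-1/2}\max_j\log(\mu_n/\mu_j) \tod |N(0,1)|$. As $\log D = o(L^{1/2})$, the final expectation tends to zero.
\end{proof}

We also need to know that the ends of most edges have young parents, and are not of almost the same age.

\begin{lemma}\label{ages}
Let $0<\e<1/2$. For all $n$ large enough,

{\rm (1)} $\ex\sum_a d_n(a) I[a \le \e n \mbox{ or } \pi(a) \le \e n] \le C\e^p\log(1/\e)\,\nu_n$;

{\rm (2)} the mean number of trials $(a,b)$ with $b \le n$ and $a>(1-\e)b$ is at most $C\e\nu_n$.
\end{lemma}

\begin{proof}
We have $\ex d_a(a) \le C\nu_a/a$, and the conditional mean of $d_{j+1}(a)+r/p$ given~$\cF_j$ is at most $(1+p/j)(d_j(a)+r/p)$. Hence
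\begin{equation}\label{one-vertex}
 \ex d_j(a) \le C(\nu_a/a)(j/a)^p ,
\end{equation}
and the same holds for the vertices of the seed. With $k := \lfloor\e n\rfloor$, it follows that $\sum_{u\le k}\ex d_j(u) \le C\nu_k(j/k)^p$ for $j\ge k$. For $a>k$, this gives $\ex\{d_a(a)+r/p;\,\pi(a)\le k\} \le C\nu_k(a/k)^p/a$, and so $\ex\{d_n(a);\,\pi(a)\le k\} \le C\nu_k(n/k)^p/a$. Summing, and using~(\ref{nu}), proves~(1). For $b/2<a<b$, the pair $(a,b)$ is a trial with probability $\ex d_{b-1}(a)/(b-1) \le C\nu_b/b^2$, by~(\ref{one-vertex}), and (2) follows.
\end{proof}

Finally, the outcomes of the trials, listed in the order in which they occur, form an infinite sequence of independent Bernoulli variables with mean~$p$. In particular, $p_n^* \to p$ a.s. We shall also need to list trials in other orders.

\begin{lemma}\label{skipping}
Suppose that the variables $U_{ab}$, $b\le n$, are inspected one at a time, and that some are marked just before inspection. Suppose that the choice of the next variable, and whether to mark it, depends only on the parents, on independent coin tosses and on the variables already inspected. Let $M'$ variables be marked, of which $S'$ are at most~$p$. If $S'=o_P(\nu_n)$, then $M'=o_P(\nu_n)$ and $S'-pM'=o_P(\nu_n^{1/2})$.
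\end{lemma}

\begin{proof}
The marked variables, followed by fresh ones, form an independent uniform sequence. Thus $\pr[M'\ge\e\nu_n,\ S'\le p\e\nu_n/2]\to0$ for each $\e>0$, proving the first assertion. The second follows from Kolmogorov's inequality, applied to the first $\lceil\e\nu_n\rceil$ terms.
\end{proof}

\section{Below the threshold: counting small subgraphs}\label{below}

When $p<p_o$, typical neighbourhoods are too small to give reliable information about ancestry. Instead, we look for subgraphs whose shape shows which vertex came last, and which was its parent.

Let $H_0$ be the bipartite graph whose vertices are the {\it points\/} $0,1,\ldots,5$ and the {\it sets}
\[
 0123,\quad 0124,\quad 0134,\quad 0234,\quad 125,\quad 1345,
\]
each set being joined to the points that it contains. The point~$0$ is the {\it root}. Form $H_1$ by adding the set $z=25$, and form $H_2$ by adding the set $z=35$; by symmetry, adding $z=45$ also gives~$H_2$. Both graphs have the following properties.
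\begin{itemize}
\item[(H1)] Only $z$ has its neighbourhood contained in that of another vertex. That vertex is unique, and is $125$ in~$H_1$ and $1345$ in~$H_2$.
\item[(H2)] The graph is $2$-connected, and stays connected if the root and any one other vertex are removed. Each vertex has at least two neighbours other than the root.
\end{itemize}
For (H1), note that no set but~$z$ is contained in another, and that the sets containing any given point have only that point in common. By~(H1), $H_1$ and~$H_2$ are not isomorphic. The root is fixed by all automorphisms, being the only point that shares no set with~$5$, the unique point of degree~$3$. Graphs with a property analogous to~(H1) occur in the study of pursuit games \cite{Gav}.

A {\it copy\/} of~$H_i$ is an induced subgraph isomorphic to~$H_i$, in which no vertex other than the root has a neighbour outside the subgraph. Let $X_i$ be the number of copies of~$H_i$ in~$G_n$, and define
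\[
 \hat p_n^{(1)} := 1-\frac{X_2}{2X_1}; \qquad \hat\sigma_n^{(1)} := \Bigl\{\frac{X_2(X_1+X_2)}{4X_1^3}\Bigr\}^{1/2}.
\]

\begin{theorem}\label{sparse}
If $p<p_o$, then $(\hat p_n^{(1)}-p)/\hat\sigma_n^{(1)} \tod N(0,1)$ and $\hat\sigma_n^{(1)} = O_P(\nu_n^{-1/2})$.
\end{theorem}

Some information is nonetheless lost, even if the order of arrival is known.

\begin{theorem}\label{loss}
If $p<p_o$, and $T_n$ is any function of the labelled graph~$G_n$ and of independent coin tosses, then
\[
 \lim_{\e\to0}\,\limsup_{n\to\infty}\,\pr\bigl[|T_n-p_n^*| \le \e\nu_n^{-1/2}\bigr] = 0.
\]
\end{theorem}

The reason for Theorem~\ref{sparse} is that $H_2$ arises from~$H_0$ in two ways, each involving the loss of one edge more than is needed for~$H_1$, and that the two graphs are afterwards equally likely to remain undisturbed. We make this precise in three lemmas. Call a copy {\it regular\/} if $z$ is its youngest vertex and is not in the seed.

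\begin{lemma}\label{irregular}
The mean number of copies of $H_1$ or~$H_2$ in~$G_n$ that are not regular is $O(\log n)$.
\end{lemma}

\begin{proof}
Boundedly many copies lie in the seed. Consider a copy whose youngest vertex $b>n_0$ has a role other than~$z$; it is also a copy in~$G_b$. Given~$G_{b-1}$, there are $O(b)$ possibilities for its other twelve vertices and their roles. This is because, by~(H2), those other than the root form a connected set of vertices of degree at most~$5$, to which the root, if it is not~$b$, is adjacent. Fix one possibility. If $\pi(b)$ is among the twelve, then, by~(H1), one of the required edges must come from re-wiring. If it is not, then, by~(H2), at least two must. The total probability is $O(b^{-2})$, and the lemma follows by summation.
\end{proof}

By (H2), each copy is a maximal $2$-connected subgraph, so that two copies can only meet in a common root. A {\it switch\/} of a regular copy changes the neighbourhood of~$z$ from one of $25$, $35$ and~$45$ to another. It leaves the vertex sets of all regular copies unchanged. Call two labelled graphs equivalent if they differ by switches, and let $\theta := 1/(3-2p)$.

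\begin{lemma}\label{switch}
Conditional on the equivalence class of~$G_n$, the states of the regular copies are independent, and the one with youngest vertex~$z$ is a copy of~$H_1$ with probability $\theta+O(1/z)$, uniformly.
\end{lemma}

\begin{proof}
The probability of a labelled graph is $\prod_{n_0<b\le n}(b-1)^{-1}\sum_{u<b}\ell_b(u)$, where
\begin{equation}\label{lik}
 \ell_b(u) := I[u\notin B]\; p^{|A\cap B|}(1-p)^{|A\setminus B|}\rho^{|B\setminus A|}(1-\rho)^{b-2-|A\cup B|}.
\end{equation}
Here, $\rho := r/(b-1)$, and $A$ and~$B$ are the sets of neighbours of $u$ and of~$b$ in $[b-1]$.

Consider a switch of the copy with youngest vertex~$z$. The factors with $b<z$ do not change. If $b>z$, then $B$ contains no vertex of the copy, except perhaps the root. Thus $B$ is unchanged, as is $A\cap B$ for every~$u$. The values of~$|A|$ are also unchanged, except that those of the points $2$, $3$ and~$4$, which are $5,4,4$ in some order, are permuted. These three points all have $u \notin B$ and $A\cap B=\emptyset$, and so the factor for~$b$ is unchanged as well. It follows that the probability is a product of terms, each depending on the state of at most one copy.

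In the factor for $b=z$, there is exactly one~$u$ with $B\subset A$, and it contributes $p^2(1-p)^{|A|-2}e^{-r}+O(1/z)$. Boundedly many~$u$ have $|B\setminus A|=1$, and the others have $|B\setminus A|=2$; together they contribute $O(1/z)$. Hence the three states have weights proportional to $1$, $1-p$ and $1-p$, up to errors $O(1/z)$.
\end{proof}

It remains to show that there are enough copies. For Theorem~\ref{loss}, we also need the set~$J$ of those $b\in(n/2,n]$ with the following properties: $b$ has exactly two neighbours in~$G_b$; these have exactly two common neighbours in~$G_{b-1}$, whose degrees there are $3$ and~$4$; and $\pi(b)$ is one of these common neighbours.

\begin{lemma}\label{enough}
If $p<p_o$, then, for any $\e>0$, there is a $c_\e>0$ such that $\pr[\min\{X_1,|J|\} \ge c_\e\nu_n] \ge 1-\e$ for all large~$n$.
\end{lemma}

\begin{proof}
Let $k := \lfloor n/2\rfloor$, and call an edge of~$G_k$ light if both ends have degree at most~$K$. With $s$ as in Lemma~\ref{dichotomy}\,(1), at most $K^{1-s}F_k(s)$ edges are not light, and all degrees are at most $F_k(s)^{1/s}$. Using Lemma~\ref{edge-count}, we can thus choose~$K$ so that, with probability at least $1-\e/2$, there are at least $\nu_n/K$ light edges, and all degrees are at most $K\nu_n^{1/s}$. Condition on such a~$G_k$.

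For each light edge $e=\{o,v\}$, with its ends named arbitrarily, let $A_e$ be the event that the following happen, in order and with no re-wired edges, at some twelve steps in $(k,n]$.
\begin{itemize}
\item Four children of~$v$ are born, each keeping only the edge to~$o$.
\item Four children of~$o$ are born, each keeping only the edges to a different three of those four. They are the points $1,\ldots,4$, and $o$ is the point~$0$.
\item A child of $0123$ keeps only the points $1,2$; then a child of $0134$ keeps only $1,3,4$.
\item A child of the point~$1$ keeps only these last two sets. It is the point~$5$.
\item A child of $125$ keeps only the points $2,5$.
\end{itemize}
Letting $\Lambda$ consist of $o$, $v$ and the vertices so far constructed, we also require that, at every other step, the parent is neither in nor adjacent to~$\Lambda$, and that no edge is re-wired to~$\Lambda$. Each event~$A_e$ that occurs produces a different copy of~$H_1$.

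Fix the twelve times. Each of these steps has conditional probability at least $c/n$, where constants may now depend on~$K$. Any other step $j+1$ has conditional probability $(1-l_j/j)(1-r/j)^{|\Lambda|}$, where $l_j\le 2K+12$ is the (deterministic) number of excluded parents. Summing over the disjoint choices of times gives $\pr[A_e]\ge c$.

If the closed neighbourhoods of $e$ and~$f$ in~$G_k$ are disjoint, the same products, with the inequality $1-x-y\le(1-x)(1-y)$, give $\pr[A_e\cap A_f] \le (1+C/n)\pr[A_e]\pr[A_f]$. For each~$e$, this applies to all but $O(\nu_n^{1/s})$ light edges~$f$. By Chebyshev's inequality, at least $c\nu_n$ of the events occur, with probability tending to~$1$. This deals with~$X_1$. For~$J$, let the last child keep the points $1,5$ instead.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sparse}]
Let $X:=X_1+X_2$. The errors in Lemma~\ref{switch} sum to $O(\log n)$, and there are $O_P(\log n)$ irregular copies. Both are $o_P(\sqrt X)$, by Lemma~\ref{enough}. The central limit theorem, applied conditionally on the equivalence class, thus gives $\sqrt X(X_1/X-\theta) \tod N(0,\theta(1-\theta))$. Now $\hat p_n^{(1)} = 3/2-X/(2X_1)$ and $p=3/2-1/(2\theta)$, so that
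\[
 \sqrt X\,(\hat p_n^{(1)}-p)\ \tod\ N\bigl(0,(1-\theta)/(4\theta^3)\bigr).
\]
Since $X(\hat\sigma_n^{(1)})^2$ converges in probability to this variance, the theorem follows from Lemma~\ref{enough}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{loss}]
Given the labelled graph, the parents are independent, with probabilities proportional to~(\ref{lik}). Condition also on~$T_n$, on~$J$ and on the parents of the vertices not in~$J$. Then $S_n$ is fixed, and $M_n=\sum_b d_{b-1}(\pi(b))$ is a constant plus a sum of $|J|$ independent indicators, each with odds $1-p+O(1/n)$. By the Berry--Esseen theorem, $M_n$ lies in any given interval of length~$x$ with conditional probability at most $C(x+1)|J|^{-1/2}$.

The inequalities $|J|\ge\nu_n/K$, $S_n\le K\nu_n$ and $p_n^*\ge p/2$ hold with probability as close to~$1$ as we please, if $K$ and then~$n$ are large. Together with $|T_n-S_n/M_n|\le\e\nu_n^{-1/2}$, they confine~$M_n$ to an interval, fixed by the conditioning, of length at most $8\e K\nu_n^{1/2}/p^2$. This has conditional probability at most $C\e K^{3/2}+o(1)$. Let $n\to\infty$, $\e\to0$ and $K\to\infty$, in that order.
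\end{proof}

\section{Large degrees: parents and ages}\label{parents}

From now on, $N(w)$ and $d(w)$ denote the neighbourhood and degree of~$w$ in~$G_n$. Define
\[
 \kappa(w,x) := \frac{|N(w)\cap N(x)|}{\sqrt{d(w)d(x)}}; \qquad \kappa(w) := \max\{\kappa(w,x)\colon d(x)>d(w)\},
\]
with $\max\emptyset:=0$. For use in the analysis only, let
\[
 \g := p(1-p); \qquad m := \lceil nL^{-3/\g}\rceil; \qquad \lambda := n/m \le L^{3/\g}.
\]
A quantity is {\it negligible\/} if it is $O(L^{-k})$ for every~$k$, uniformly in the vertices concerned; any fixed negative power of~$D$ is negligible. We write $x\doteq y$ if $x-y$ is negligible, and $x\simeq y$ if $x=(1+\eta)y$ with $\eta$ negligible. The following proposition holds for all $p$ and~$r$.

\begin{proposition}\label{read}
There is an event $\cE\in\cF_n$, with $\pr[\cE]\to1$, on which the following hold.
\begin{enumerate}
\item[{\rm(1)}] No vertex $u>m$ has more than $\lambda L^2$ descendants, itself included.
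\item[{\rm(2)}] If $w>m$ and $\max\{d(w),d(\pi(w))\}\ge D$, then $d(w)\simeq p\,d(\pi(w))$.
\item[{\rm(3)}] If $w>m$ and $d(w)\ge D$, then
\[
 \frac{|N(w)\cap N(\pi(w))|}{d(w)} \doteq (w/n)^\g \quad\mbox{and}\quad \kappa(w,\pi(w)) \doteq \sqrt p\,(w/n)^\g .
\]
\item[{\rm(4)}] If $d(w)\ge D$ and $\kappa(w)\ge L^{-2}$, then $w>m$, and the maximum defining $\kappa(w)$ is attained only at~$\pi(w)$.
\end{enumerate}
\end{proposition}

Thus the parent is the most similar vertex of larger degree, and the overlap with the parent gives the time of birth. To prove this, we follow lines of descent. For $m\le j\le n$, let $w_j$ be the first of $w,\pi(w),\pi(\pi(w)),\ldots$ to lie in~$[j]$, and let $\Gamma(w) := \{j>m\colon w_j=j\}$. For $A=\{w,x\}$, where $w=x$ is allowed, put $A_j := \{w_j,x_j\}$ and $\Gamma(A) := \Gamma(w)\cup\Gamma(x)$. Let $c_j(A)$ be the number of vertices of~$G_j$ adjacent to every member of~$A_j$. Finally, define
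\[
 f_j := \begin{cases} p, & j+1\in\Gamma(A);\\ 1+p^{|A_j|}/j, & \mbox{otherwise}; \end{cases} \qquad\quad \mu(A) := c_m(A)\prod_{j=m}^{n-1}f_j .
\]

\begin{lemma}\label{conc}
With probability tending to~$1$, for all such sets~$A$,
\begin{equation}\label{conc-eq}
 |c_n(A)-\mu(A)| \le D^{-1/5}\max\{\mu(A),\sqrt D\}.
\end{equation}
\end{lemma}

\begin{proof}
Fix~$A$, and condition on~$\cF_m$, on $\Gamma(A)$ and on the parents of its members. The other parents after time~$m$ remain independent and uniform. Write $c_j:=c_j(A)$.

If $j+1\in\Gamma(A)$, each common neighbour is kept with probability~$p$, and others can be gained only by re-wiring. So, given the past, $c_{j+1}$ is a sum of independent indicators, with mean between $pc_j$ and $pc_j+r$. If $j+1\notin\Gamma(A)$, then $c_{j+1}-c_j$ is an indicator, with mean between $p^{|A_j|}c_j/j$ and $(p^{|A_j|}c_j+r)/j$. Put $h_j:=1$ in the first case and $h_j:=1/j$ in the second. In both, $c_{j+1}$ has conditional mean in $[f_jc_j,\,f_jc_j+rh_j]$, and conditional variance at most $h_j(c_j+r)$.

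Let $g_j:=\prod_{i=j}^{n-1}f_i$. Then $g_j\le\lambda p^{|\Gamma(A)\cap(j,n]|}$, and hence $\sum_j h_jg_{j+1}\le C\lambda^2$. The process $Y_j:=g_jc_j$ runs from $Y_m=\mu(A)$ to $Y_n=c_n$, and has total drift at most $C\lambda^2$. Let $y:=\max\{\mu(A),\sqrt D\}$, and stop at the first~$j$ with $Y_j>2y$. Reveal the indicators one at a time. The martingale part then has increments bounded by~$\lambda$, and total conditional variance at most
\[
 v := \sum_j h_jg_{j+1}(2y/p+r\lambda) \le C\lambda^2y .
\]
By Freedman's inequality \cite{Freedman}, such a martingale ever deviates by~$t$ with probability at most $2\exp\{-t^2/(2v+2\lambda t)\}$. For $t:=\frac12D^{-1/5}y$, this is at most $2\exp\{-cD^{1/10}/\lambda^2\}=o(n^{-2})$. If there is no such deviation, the process is never stopped, and (\ref{conc-eq}) holds. There are at most $n^2$ sets~$A$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{read}]
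The number of descendants of $u>m$ evolves as in a P\'olya urn, and exceeds~$k$ with probability $\prod_{i=0}^{k-1}(n-u-i)_+/(n-1-i)\le e^{-k/\lambda}$. So (1) holds with probability tending to~$1$. Let $\cE$ be the event that (1) and~(\ref{conc-eq}) both hold.

On~$\cE$, we have $|\Gamma(w)|\le\lambda L^2$ for all~$w$. For $w\ne x$, let $j_*$ be the least $j\ge m$ with $w_j\ne x_j$. Evaluating the products gives
\begin{equation}\label{mu}
 \mu(\{w\}) \simeq d_m(w_m)\lambda^p p^{|\Gamma(w)|}; \qquad
 \mu(\{w,x\}) \simeq c_m(\{w,x\})\lambda^p p^{|\Gamma(w)\cup\Gamma(x)|}(j_*/n)^\g .
\end{equation}
Since $\Gamma(w)=\Gamma(\pi(w))\cup\{w\}$ for $w>m$, part~(2) follows from (\ref{conc-eq}) and~(\ref{mu}). These also show that, if $d(w),d(x)\ge D$, then
\begin{equation}\label{cos}
 \kappa(w,x) \doteq \vartheta\, p^{|\Gamma(w)\triangle\Gamma(x)|/2}\,(j_*/n)^\g ,
\end{equation}
where $\vartheta := c_m(\{w,x\})/\sqrt{d_m(w_m)d_m(x_m)}\le1$, and $\vartheta=1$ if $w_m=x_m$. For $x=\pi(w)$ we have $j_*=w$, and part~(3) follows.

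For part~(4), let $x$ attain the maximum. If $w_m\ne x_m$, then $j_*=m$ and $\kappa(w,x)\le2L^{-3}$, which is impossible. So $w_m=x_m$, and $d(x)>d(w)$ forces $|\Gamma(x)|\le|\Gamma(w)|$, by~(\ref{mu}). Since $x\ne w$, it follows that $\Gamma(w)\not\subset\Gamma(x)$. Hence $w>m$ and $w\notin\Gamma(x)$, so that $j_*\le w$. If $x\ne\pi(w)$, then $|\Gamma(w)\triangle\Gamma(x)|\ge2$, and $L^{-2}\le\kappa(w,x)\le p(w/n)^\g+\eta$, with $\eta$ negligible. But then, by (2) and~(3), $\pi(w)$ gives a strictly larger value, which is a contradiction.
\end{proof}

\section{At and above the threshold: efficient estimation}\label{above}

For $p\ge p_o$, Proposition~\ref{read} allows most of the trials to be recognized. That alone is not enough, because the omitted trials are far more numerous than~$\nu_n^{1/2}$, and whether a trial is recognized could depend on its outcome. The following procedure is arranged so that it does not.

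\begin{enumerate}
\item From each $w$ with $d(w)\ge D$ and $\kappa(w)\ge L^{-2}$, draw an arrow to a vertex $\hat\pi(w)$ attaining~$\kappa(w)$, breaking ties at random. Degrees increase along arrows, so there are no cycles.
\item Call $w$ {\it recent\/} if $d(w)\ge D$ and $\kappa(w)\ge L^{-1}$. A {\it founder\/} is a recent vertex from which no other recent vertex can be reached along arrows.
\item If a founder~$u$ is reached from~$a$ along $k\ge1$ arrows, put
\[
 \td(a) := d(u)\{d(u)/d(\hat\pi(u))\}^k .
\]
Let $\cT$ be the set of such~$a$ with $\td(a)\ge2D$.
\item Colour the founders red or blue by independent fair coin tosses, and give each vertex below a founder the same colour. A pair of coloured vertices has {\it type\/}~$0$ if their colours agree, and type~$1$ if not.
\item For $a\in\cT$ and $t\in\{0,1\}$, let $N_t(a)$ be the set of $y\in N(a)\cap\cT$ such that $\{a,y\}$ has type $1-t$. Put
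\[
 \tau_t^-(a) := \frac{2|N_t(a)\cap N(\hat\pi(a))|}{\td(a)}; \qquad
 \tau_t^+(a) := 1-\frac{2|N_t(a)\setminus N(\hat\pi(a))|}{\td(a)} .
\]
\item {\it Select\/} an ordered pair $(a,b)$ of distinct vertices of~$\cT$, of type~$t$, if $a\sim\hat\pi(b)$ and $\tau_t^+(a)+L^{-1}<\tau_t^-(b)$.
\end{enumerate}
Here, $\td(a)$ predicts the degree of~$a$ without counting its edges, and $\tau_t^-(a)$ and $\tau_t^+(a)$ are bounds for $(a/n)^\g$ that do not use the pairs of type~$t$ below the founders. If $\widehat M$ pairs are selected, of which $\widehat S$ are edges, define
\[
 \hat p_n^{(2)} := \widehat S/\widehat M; \qquad \hat\sigma_n^{(2)} := \bigl\{\hat p_n^{(2)}(1-\hat p_n^{(2)})/\widehat M\bigr\}^{1/2}.
\]

\begin{theorem}\label{dense}
If $p\ge p_o$, then $\hat p_n^{(2)}$ and $\hat\sigma_n^{(2)}$ satisfy {\rm(\ref{res-1})} and~{\rm(\ref{res-2})}.
\end{theorem}

We analyse an {\it ideal\/} version of the procedure, which differs in three ways. There is an arrow from every $w>n_0$ to its true parent. A vertex~$w$ is recent if $w>m$, $d(w)\ge D$ and $\kappa(w,\pi(w))\ge L^{-1}$. Lastly, selection also requires that $a<b$, so that every selected pair is a trial. Both versions use the same coins, one being attached to each vertex.

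\begin{lemma}\label{agree}
With probability tending to~$1$, the two versions select the same pairs. If $p\ge p_o$, the number of successes not selected is $o_P(\nu_n)$.
\end{lemma}

\begin{proof}
We work on~$\cE$; the labels (1)--(4) refer to Proposition~\ref{read}.

\medskip\noindent{\bf The arrows and the set $\cT$}\\
By~(4), every arrow drawn points to the true parent. By (2) and~(4), the two notions of being recent agree. Suppose that $w$ is a descendant of a recent vertex~$u$, and that $d(w)\ge D$. By~(2), all vertices on the line between them have degree at least~$D$. They are younger than~$u$, and so, by~(3), they all have arrows. Thus $u$ is reached from~$w$, and it follows that the two versions have the same founders.

Let $a$ be a strict descendant of a founder, with $\td(a)$ defined as in the ideal version. Applying (2) at most $\lambda L^2$ times, upwards or downwards along the line of descent, gives
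\begin{equation}\label{proxy}
 d(a)\simeq\td(a) \qquad\mbox{if } d(a)\ge D \ \mbox{ or }\ \td(a)\ge2D .
\end{equation}
Hence every member of the ideal set~$\cT$ has degree at least~$D$, and the two versions have the same $\cT$, $\td$, colours and~$\tau_t^\pm$.

\medskip\noindent{\bf The bounds on the ages}\\
Condition on the history, and let $a\in\cT$. Each of the sets $\cT\cap N(a)\cap N(\pi(a))$ and $(\cT\cap N(a))\setminus N(\pi(a))$ is a union of independently coloured groups, each of size at most $\lambda L^2$. By Hoeffding's inequality, its number of red vertices is within $d(a)^{2/3}$ of half its size, except with probability at most $2\exp\{-2D^{1/3}/(\lambda L^2)\}=o(1/n)$. Let $\psi(a):=|N(a)\setminus\cT|/d(a)$. From (3) and~(\ref{proxy}), with probability tending to~$1$,
\begin{equation}\label{bracket}
 -\eta \le (a/n)^\g-\tau_t^-(a) \le \psi(a)+\eta; \qquad -\eta \le \tau_t^+(a)-(a/n)^\g \le \psi(a)+\eta
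\end{equation}
for all $a\in\cT$ and both~$t$, with $\eta$ negligible. In particular, $\tau_t^+(a)+L^{-1}<\tau_t^-(b)$ implies that $a<b$. This proves the first assertion.

\medskip\noindent{\bf Most successes are selected}\\
Fix $0<\e<1/2$. If $d(a)>3D$ and $\pi(a)>\e n$, then $\pi(a)$ is recent, by (2) and~(3), and so $a\in\cT$, by~(\ref{proxy}). Since $\e$ is arbitrary, Lemmas \ref{dichotomy}\,(2) and~\ref{ages}\,(1) give
\[
 \sum_{a\in\cT}d(a)\psi(a) \ \le\ \sum_{y\notin\cT}d(y) \ =\ o_P(\nu_n).
\]
Thus, for any $\delta>0$, all but $o_P(\nu_n)$ edges have both ends in $\{a\in\cT\colon\psi(a)\le\delta\}$. Take $3\delta:=\e^\g\{(1-\e)^{-\g}-1\}$. By~(\ref{bracket}), a trial $(a,b)$ with both ends in this set is selected if $\e n<a\le(1-\e)b$. By Lemma~\ref{ages}, the mean number of successes violating this last condition is at most $C\e^p\log(1/\e)\nu_n$. Letting $\e\to0$ completes the proof.
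\end{proof}

\begin{proof}[Proof of Theorem~\ref{dense}]
By Lemma~\ref{agree}, we may use the ideal version. Let $\cD\supset\cT$ be the set of all strict descendants of founders. The parent of a vertex outside~$\cD$ is also outside~$\cD$. Divide the trials that are not selected into three classes: those with an end outside~$\cD$, those within~$\cD$ of type~$0$, and those within~$\cD$ of type~$1$. We show that Lemma~\ref{skipping} applies to each class. To do so, fix $t\in\{0,1\}$, reveal all parents and coins, and inspect the variables~$U_{ab}$ in the following order. No use is made here of the event~$\cE$.

\medskip\noindent{\bf Pairs with an end outside $\cD$}\\
Take $w=1,\ldots,n$ in turn. If $w\notin\cD$, inspect the remaining variables attached to pairs $\{w,y\}$, in increasing order of~$y$. We claim that, on reaching~$w$, we know $\cD\cap[w-1]$, and also $N(v)$ for all $v<w$ outside~$\cD$. Suppose that this is so. Then we know which of these~$v$ are recent, and hence whether $w\in\cD$. If $w\notin\cD$, then, by~(\ref{rule}), whether $\{w,y\}$ is a trial depends on $N(\pi(w))$ if $y<w$, and on whether $w\sim\pi(y)$ if $y>w$. In either case, this is known before the inspection, and whether $w\sim y$ is known after it. So $N(w)$ is determined, proving the claim by induction.

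The trials of the first class can therefore be marked before inspection. At the end of this stage, we know $\cD$, $\cT$, $\td$, the colours and all edges with an end outside~$\cD$.

\medskip\noindent{\bf Pairs within $\cD$}\\
Next inspect the pairs $a<b$ in~$\cD$ of type $1-t$, in increasing order of~$b$, and then do the same for those of type~$t$. For any $a,b\in\cD$, one of the following holds: $\pi(b)=a$; or $\pi(b)\notin\cD$; or $\{a,\pi(b)\}$ is a pair in~$\cD$ of the same type as $\{a,b\}$. Thus, once again, we know before each inspection whether the pair is a trial, and after it whether the pair is an edge.

The same observation shows that the functions $\tau_t^\pm$ are known as soon as the pairs of type $1-t$ have been inspected. Hence the unselected trials of type~$t$ can be marked before inspection.

\medskip\noindent{\bf Comparison with the full history}\\
Each class contains $o_P(\nu_n)$ successes, by Lemma~\ref{agree}. Applying Lemma~\ref{skipping} to each and adding, we obtain
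\begin{equation}\label{compare}
 \widehat M = M_n+o_P(\nu_n); \qquad \widehat S-p\widehat M = S_n-pM_n+o_P(\nu_n^{1/2}).
\end{equation}
The edges that are not successes come from the seed or from re-wiring, so that $E_n-S_n=O_P(1+rn)$, which is $o_P(\nu_n)$ because $p\ge p_o$. Since $S_n/M_n\to p$, Lemma~\ref{edge-count} shows that $M_n/\nu_n\to W/p>0$ in probability.

By \cite{BHR}, the central limit theorem for an i.i.d.\ sequence with finite variance remains valid at random indices~$M_n$, with normalization by~$\sqrt{M_n}$, whenever $\nu_n\to\infty$ and $M_n/\nu_n$ converges in probability to a positive random variable. Hence $(S_n-pM_n)/\sqrt{M_n}\tod N(0,p(1-p))$. All the assertions now follow from~(\ref{compare}), because $E_n/M_n\to p$ in probability.
\end{proof}

\section{The optimal rate}\label{optimal}

The graph itself shows which of the two estimators to use. Let $(\hat p_n,\hat\sigma_n)$ equal $(\hat p_n^{(2)},\hat\sigma_n^{(2)})$ if $\sum_v d(v)I[d(v)\ge D]\ge E_n$, and $(\hat p_n^{(1)},\hat\sigma_n^{(1)})$ otherwise. These are snapshot statistics, computable in polynomial time, and their definitions do not involve $p$, $r$ or the seed. Write $\pr_p$ for the law of the history, with $r$ and the seed held fixed.

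\begin{theorem}\label{main}
For every $0<p<1$, every $r\ge0$ and every seed, the following hold.
\begin{enumerate}
\item[{\rm(1)}] $(\hat p_n-p)/\hat\sigma_n\tod N(0,1)$ and $\hat\sigma_n=O_P(\nu_n^{-1/2})$.
\item[{\rm(2)}] There is a $c>0$ such that, with $p_n':=p+2c\nu_n^{-1/2}$ and for all large~$n$, every estimator~$T_n$ based on the whole history satisfies
\[
 \max_{x\in\{p,p_n'\}}\pr_x\bigl[|T_n-x|\ge c\nu_n^{-1/2}\bigr] \ \ge\ 1/4 .
\]
\item[{\rm(3)}] Snapshot statistics $T_n$ with $T_n-p_n^*=o_P(\nu_n^{-1/2})$ exist if and only if $p\ge p_o$. In that case, $\hat p_n$ has this property, and $\sqrt{E_n}(\hat p_n-p)\tod N(0,p^2(1-p))$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas \ref{edge-count} and~\ref{dichotomy}, the share of the total degree~$2E_n$ held by vertices of degree at least~$D$ tends in probability to~$0$ if $p<p_o$, and to~$1$ if $p\ge p_o$. Parts (1) and~(3) thus follow from Theorems \ref{sparse}, \ref{loss} and~\ref{dense}.

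For part~(2), the form of the likelihood shows that the relative entropy of~$\pr_p$ with respect to~$\pr_{p_n'}$ is at most $C(p_n'-p)^2\,\ex_pM_n$. Furthermore, $\ex_pM_n=\sum_{j=n_0}^{n-1}2\ex_pE_j/j\le C\nu_n$. By Pinsker's inequality, the two laws are within $1/2$ in total variation if $c$ is small enough. The events $\{|T_n-x|<c\nu_n^{-1/2}\}$, for $x\in\{p,p_n'\}$, are disjoint, so that their probabilities under the respective laws sum to at most~$3/2$.
\end{proof}

\begin{remark}
The upper and lower bounds apply to the same local alternatives. If $p_n'-p=O(\nu_n^{-1/2})$, then $n^{|p_n'-p|}\to1$, and (\ref{low}) gives $\ex_{p_n'}M_n=O(\nu_n)$. The relative entropy of~$\pr_{p_n'}$ with respect to~$\pr_p$ is then bounded, so that $\pr_{p_n'}$ is contiguous to~$\pr_p$. Hence, under~$\pr_{p_n'}$, we have $\hat p_n-p_n'=O_P(\nu_n^{-1/2})$, and also $\hat p_n-p_n^*=o_P(\nu_n^{-1/2})$ if $p\ge p_o$.
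\end{remark}

\begin{remark}
We have treated~$r$ as a nuisance parameter. For $p<1/2$, it is estimated consistently by $(1-2\hat p_n)E_n/n$, in view of Lemma~\ref{edge-count}, but we have not determined the best rate. Nor have we found the best constant for estimating~$p$ when $p<p_o$. Copies of $H_1$ and~$H_2$ are rare, so that $\hat p_n^{(1)}$ establishes the optimal order, but would not be useful for networks of moderate size.
\end{remark}

\end{document}
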